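\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Rotationally symmetric Type I solutions]{Rotationally symmetric Type I solutions of Ricci flow via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Song, Fong and Zhu that every $U(n)$-invariant K\"ahler-Ricci flow on the one-point blow-up of $\CC\PP^n$ is of Type I, together with the classification of its blow-up limits. The contracting, collapsing and extinct cases are treated together, by the maximum principle on an interval. The proof uses no splitting theorem, no non-collapsing theorem, no monotonicity formula and no compactness theorem for Ricci flows.
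\end{abstract}

\maketitle

\section{\bf Introduction}

Let $n\geq 2$ and let
$$X=\PP(\OO_{\CC\PP^{n-1}}\oplus\OO_{\CC\PP^{n-1}}(-1))$$
be the blow-up of $\CC\PP^n$ at a point. It is the union of $\CC^n\setminus\{0\}$, the exceptional divisor $D_0$ and the hyperplane at infinity $D_\infty$. We consider the Ricci flow \cite{H}
\begin{equation}\label{rf}
\frac{\partial g}{\partial t}=-Ric(g),\qquad g(0)=g_0,
\end{equation}
where $g_0$ is a $U(n)$-invariant K\"ahler metric on $X$. The solution becomes singular at a finite time $T$. It is of Type I if $(T-t)|Rm|$ is bounded on $X\times[0,T)$.

Song and Weinkove \cite{SW} showed that as $t\to T$ the flow contracts $D_0$, collapses the $\CC\PP^1$ fibres, or becomes extinct. The Type I bound and the blow-up limits were obtained by Song \cite{So} in the first case, by Fong \cite{Fo} in the second and by Zhu \cite{Zhu} in the third. The combined statement is Theorem 1.1 of \cite{So}. Guo and Song \cite{GS} later identified the limit in the first case with the soliton of Feldman, Ilmanen and Knopf \cite{FIK}. We give one direct proof of all these results.

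\begin{theorem}\label{main}
For every $U(n)$-invariant K\"ahler metric $g_0$ on $X$, the solution of \eqref{rf} is of Type I. Given any sequence $K_j\to\infty$, put
$$g_j(\sigma)=K_j\,g(T+K_j^{-1}\sigma),\qquad \sigma\in[-K_jT,0).$$
Then exactly one of the following holds, with convergence of the whole sequence in the Cheeger-Gromov-Hamilton sense.
\begin{enumerate}
\item[(1)] $(T-t)^{-1}Vol(g(t))\to\infty$. For every $p\in D_0$, $(X,g_j(\sigma),p)$ converges to a complete non-flat shrinking gradient K\"ahler-Ricci soliton on the blow-up of $\CC^n$ at the origin.
\smallskip
\item[(2)] $(T-t)^{-1}Vol(g(t))$ has a limit in $(0,\infty)$. For arbitrary points $p_j\in X$, $(X,g_j(\sigma),p_j)$ converges to $(\CC^{n-1}\times\CC\PP^1,\,g_{\CC^{n-1}}\oplus(-\sigma)g_{FS})$, where $g_{\CC^{n-1}}$ is the Euclidean metric and $Ric(g_{FS})=g_{FS}$.
\smallskip
\item[(3)] $(T-t)^{-1}Vol(g(t))\to0$, and $(X,g_j(\sigma))$ converges to the shrinking K\"ahler-Ricci soliton on $X$.
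\end{enumerate}
\end{theorem}

The limits are written down in section 5. The soliton in (1) is that of \cite{FIK}. The soliton in (3) is that of Koiso \cite{Koi} and Cao \cite{Cao}, which is unique up to automorphisms by \cite{TZ}.

In \cite{Fo,So} the Type I bound is proved by contradiction. A Type II limit is shown to split off a cigar soliton, and this violates Perelman's non-collapsing theorem. The soliton in (1) is then produced by Naber's theorem \cite{Nab}. Fong and Tran \cite{FT1,FT2} have unified this approach and extended it to many more bundles; see also Xiao \cite{Xi}. Jian, Song and Tian \cite{JST} give another proof, based on Li-Yau type estimates for Ricci potentials. Deeper methods now give Type I bounds without symmetry, for the full curvature on surfaces \cite{CHM,CCHZ,XZ} and for the scalar curvature in all dimensions \cite{JS}.

We estimate the curvature directly. The metric is described by a function $\varphi$ on a moving interval of length $\ell$, and the difficulty is the bound $\varphi''\geq -C/(T-t)$. We differentiate $\log(\varphi/\ell)$ in time along the affine motion of the interval. The result differs from $\varphi''$ by lower order terms, vanishes at both endpoints, and satisfies an equation whose quadratic term has the favorable sign. This is in the spirit of the estimate of Aronson and B\'enilan \cite{AB} for the porous medium equation. A single barrier then shows that the rescaled $\varphi$ converges in all three cases. Apart from the formulas of the Calabi ansatz, we use only the basic theory of the Ricci flow on a closed manifold and interior regularity (Theorem \ref{reg}).

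Several ingredients are borrowed, although we include their proofs. Lemma \ref{grad} and the upper bound for $\varphi''$ come from \cite{SW,So}. The idea of studying the ratio of $\varphi$ to the profile of the soliton is due to Koiso \cite{Koi} in the compact Fano case. It was developed by Guan \cite{Gu} and Takahashi \cite{Ta}, where the positivity in Lemma \ref{qpos} appears for compact solitons. M\'aximo \cite{Ma} used a comparison argument in case (1) for $n=2$ and a restricted class of initial metrics, and explicit maps realizing the convergence appear in \cite{FT2}. What we believe to be new is the direct curvature estimate (Propositions \ref{first} and \ref{second}) and the barrier of Proposition \ref{conv}, which covers all three cases and all initial data.

Section 2 reduces the flow to an equation for $\varphi$. Section 3 estimates $\varphi'$, and section 4 estimates $\varphi''$ and proves the Type I bound. The limits are found in section 5, and section 6 extends the argument to other $\CC\PP^1$ bundles over $\CC\PP^{n-1}$.

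\section{\bf Calabi symmetry}

We recall the ansatz of Calabi \cite{Cal} in the momentum coordinate (see also \cite{Koi,Cao,FIK}). On $\CC^n\setminus\{0\}$ let
$$\rho=\log|z|^2,\qquad \theta=\ddbar\rho,\qquad \chi=\sqrt{-1}\,\partial\rho\wedge\dbar\rho.$$
The forms $\theta$ and $\chi$ are nonnegative and invariant under dilations. Every closed $U(n)$-invariant real $(1,1)$-form is given by a function $x=x(\rho)$ as
\begin{equation}\label{ansatz}
\omega=x\,\theta+\varphi\,\chi,\qquad \varphi=\frac{dx}{d\rho},
\end{equation}
and it is K\"ahler when $x>0$ and $\varphi>0$. It extends to a K\"ahler metric across $D_0$ exactly when, for some $a>0$, $x-a$ is a smooth function of $e^{\rho}\in[0,\infty)$ with a simple zero at $0$. The condition at $D_\infty$ is the same for $b-x$ and $e^{-\rho}$, for some $b>a$.

We regard $\varphi$ as a function of $x$, called the profile, and write $'=\partial/\partial x$. Since $d\rho=dx/\varphi$, the two extension conditions say that $\varphi$ is smooth up to $a$ and $b$ respectively, with
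\begin{equation}\label{bc}
\varphi(a)=0,\quad\varphi'(a)=1,\qquad\qquad \varphi(b)=0,\quad\varphi'(b)=-1.
\end{equation}
In a unitary frame whose first vector is radial, the nonzero components of the curvature are, up to its symmetries (see \cite{Cao}),
\begin{equation}\label{curv}
R_{1\bar11\bar1}=-\varphi'',\qquad R_{1\bar1i\bar i}=\frac1x\Big(\frac\varphi x-\varphi'\Big),\qquad R_{i\bar ij\bar j}=\frac{1+\delta_{ij}}{x}\Big(1-\frac\varphi x\Big),
\end{equation}
where $i,j\geq2$. Since $\det g=e^{-n\rho}x^{n-1}\varphi$, the coefficient of $\theta$ in $Ric(\omega)$ is
\begin{equation}\label{ric}
S=n-\varphi'-(n-1)\frac\varphi x.
\end{equation}

The flow preserves the symmetry. At fixed $\rho$ it reads $\partial_tx=-S$, and so $\partial_t\varphi=-\varphi S'$. At fixed $x$ we therefore have
\begin{equation}\label{pde}
\partial_t\varphi=\varphi'S-\varphi S'=\varphi\varphi''-(\varphi')^2+n\varphi'-(n-1)\frac{\varphi^2}{x^2}.
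\end{equation}
By \eqref{bc} and \eqref{ric}, the endpoints and the length of the interval are
$$a=a_0-(n-1)t,\qquad b=b_0-(n+1)t,\qquad \ell=b-a=\ell_0-2t.$$
Let $T$ be the first time at which $a$ or $\ell$ vanishes, let $a_T$ and $\ell_T$ be their values at that time, and put $\tau=T-t$. Then
\begin{equation}\label{tau}
x\geq a\geq(n-1)\tau,\qquad \ell\geq2\tau.
\end{equation}
The maximal interval of existence is contained in $[0,T)$. We work on this interval, and we will see in Theorem \ref{type1} that it equals $[0,T)$.

The number
$$\kappa=(n-1)\ell-2a=n\ell-a-b$$
is independent of $t$, and the volume is a constant multiple of $b^n-a^n$. Hence the three cases of Theorem \ref{main} are the following.
\begin{enumerate}
\item[(1)] $\kappa>0$. Here $a_T=0$, $\ell_T>0$, and the volume has a positive limit.
\item[(2)] $\kappa<0$. Here $a_T>0$, $\ell=2\tau$, and $(b^n-a^n)/\tau\to2na_T^{n-1}$.
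\item[(3)] $\kappa=0$. Here $a_T=0$, $\ell=2\tau$, and the volume is a multiple of $\tau^n$.
\end{enumerate}

To follow the moving interval we set
$$\gamma=\frac{a+b-2x}{\ell},\qquad \DD=\partial_t+(\gamma-n)\partial_x.$$
Thus $\gamma\in[-1,1]$ is the affine function that agrees with $\varphi'$ at both endpoints. We have $\DD\gamma=0$, so $\DD$ is the time derivative in the coordinates $(\gamma,t)$. In particular it commutes with $\ell\partial_x=-2\partial_\gamma$. From \eqref{pde} and the definitions,
\begin{equation}\label{D}
\DD\varphi=\varphi\varphi''-\varphi'(\varphi'-\gamma)-(n-1)\frac{\varphi^2}{x^2},\qquad \DD\Big(\frac\ell x\Big)=\frac{\kappa}{x^2}.
\end{equation}
Below, $C$ denotes positive constants that depend only on $n$ and $g_0$.

\section{\bf Bounds for the slope of the profile}

In this section we bound $\varphi'$, and then we show that it is close to $\gamma$ wherever $\varphi$ is small compared with $\tau$.

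\begin{lemma}\label{grad}
We have $|\varphi'|\leq C$. In particular $\varphi\leq C\min(x-a,\,b-x)\leq Cx$.
\end{lemma}

\begin{proof}
By \eqref{pde}, $G=\varphi'$ satisfies
$$\partial_tG=\varphi G''+(n-G)G'-\frac{2(n-1)\varphi}{x^2}\Big(G-\frac\varphi x\Big),$$
and $G=\pm1$ at the endpoints. Suppose the maximum of $G$ over a time interval $[0,t_1]$ is attained at a point with $t>0$ and $a<x<b$. There $G\geq1$ and $\varphi\leq(x-a)G<xG$, so $\partial_tG<0$, which is impossible. At such a minimum we have $G\leq-1$, so $\partial_tG>0$, which is also impossible. Hence $|G|\leq\max|G(\cdot,0)|$.
\end{proof}

The curvature estimate rests on the two functions
$$N=\ell\Big(\frac{\varphi'-\gamma}{\varphi}+\frac{n-1}{x}\Big),\qquad P=\DD\log\frac\varphi\ell.$$
The function $N$ is smooth up to the endpoints, because $\varphi'-\gamma$ vanishes at the two simple zeros of $\varphi$. Using \eqref{D} and $\gamma'=-2/\ell$, we find
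\begin{equation}\label{P}
P=\varphi''-\varphi'\,\frac{\varphi'-\gamma}{\varphi}-(n-1)\frac{\varphi}{x^2}+\frac2\ell=\frac\varphi\ell\,N'.
\end{equation}
So $P$ is smooth up to the endpoints and vanishes there. Now write
$$N=\ell\,\partial_x\log\frac\varphi\ell-\gamma\,\frac\ell\varphi+(n-1)\frac\ell x$$
and apply $\DD$ to each term. This gives
\begin{equation}\label{DN}
\DD N=\ell\Big(P'+\frac{\gamma P}{\varphi}\Big)+\frac{(n-1)\kappa}{x^2}.
\end{equation}

\begin{proposition}\label{first}
We have $|\varphi'-\gamma|\leq C\varphi/\tau$.
\end{proposition}

\begin{proof}
Substituting $\ell P=\varphi N'$ in \eqref{DN}, we obtain
$$\DD N=\varphi N''+(\varphi'+\gamma)N'+\frac{(n-1)\kappa}{x^2}.$$
The sum of the first two terms on the right is nonpositive at a maximum of $N(\cdot,t)$ on $[a,b]$ and nonnegative at a minimum. This includes the endpoints, since the sum equals $2N'$ at $a$ and $-2N'$ at $b$. By the maximum principle and the identity $\frac{d}{dt}(\ell/a)=\kappa/a^2$,
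$$|N|\leq C+(n-1)\int_0^t\frac{|\kappa|}{a^2}\,dt=C+(n-1)\Big|\frac\ell a-\frac{\ell_0}{a_0}\Big|.$$
Dividing by $\ell$ gives $|\varphi'-\gamma|/\varphi\leq C/\ell+C/a$, and we conclude by \eqref{tau}.
\end{proof}

\section{\bf Type I singularities}

By \eqref{curv}, \eqref{tau} and Lemma \ref{grad}, every component of the curvature other than $R_{1\bar11\bar1}=-\varphi''$ is bounded in absolute value by $C/\tau$. In this section we bound the remaining one.

\begin{proposition}\label{second}
We have $|\varphi''|\leq C/\tau$.
\end{proposition}

\begin{proof}
The scalar curvature equals $-\varphi''+O(1/\tau)$, and its minimum is nondecreasing along the Ricci flow. Hence $\varphi''\leq C/\tau$.

By \eqref{P}, Lemma \ref{grad} and Proposition \ref{first}, we have $|P-\varphi''|\leq C/\tau$. So it remains to show that $\tau P\geq-C$. Since $\DD$ commutes with $\ell\partial_x$, we have $\DD(N')=(\DD N)'+2N'/\ell$. Applying $\DD$ to $P=(\varphi/\ell)N'$ and using \eqref{DN}, we get, for $a<x<b$,
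\begin{equation}\label{DP}
\begin{split}
\DD P&=P^2+\frac{2P}{\ell}+\frac\varphi\ell(\DD N)'\\
&=\varphi P''+\gamma P'+P^2-\frac{\gamma\varphi'}{\varphi}\,P-\frac{2(n-1)\kappa\varphi}{\ell x^3}.
\end{split}
\end{equation}
Proposition \ref{first} gives
$$\frac{\gamma\varphi'}{\varphi}=\frac{\gamma^2}{\varphi}+\gamma\,\frac{\varphi'-\gamma}{\varphi}\geq-\frac C\tau,$$
and Lemma \ref{grad} gives
$$\frac{|\kappa|\varphi}{\ell x^3}\leq C\,\frac{(n-1)\ell+2a}{\ell a^2}\leq\frac{C}{\tau^2}.$$

Suppose the minimum of $\tau P$ over a time interval $[0,t_1]$ is negative and is attained at a positive time. It is attained at an interior point, as $P$ vanishes at the endpoints. At that point $P<0$, $P'=0$ and $P''\geq0$, so
$$0\geq\tau\,\DD(\tau P)\geq\tau^2\,\DD P\geq(\tau P)^2-C|\tau P|-C.$$
Thus $|\tau P|\leq C$ at that point. Since $P$ is bounded at $t=0$, we have $\tau P\geq-C$ everywhere.
\end{proof}

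\begin{theorem}\label{type1}
The singular time of the flow is $T$, and $|Rm|\leq C/(T-t)$ on $X\times[0,T)$.
\end{theorem}

\begin{proof}
We have proved the bound on $\CC^n\setminus\{0\}$, and hence on $X$, for as long as the flow exists. The curvature of a Ricci flow on a closed manifold is unbounded at a finite singular time \cite{H}, so there is no singularity before $T$.
\end{proof}

\section{\bf Blow-up limits}

In this section we write down the limits, prove that the rescaled profiles converge, and deduce that the metrics converge. Primes now denote derivatives in a rescaled variable $\eta$.

Let $I=[-1,\infty)$ in case (1) and $I=[-1,1]$ in cases (2) and (3), and let $\beta\in\{\infty,1\}$ be the right end of $I$. Put
$$F(\eta)=(\eta+n)^me^{-\mu\eta}.$$
In case (2) we take $m=\mu=0$. In cases (1) and (3) we take $m=n-1$ and choose $\mu>0$ so that $\int_I\eta F\,d\eta=0$. There is exactly one such $\mu$, because the integral is strictly decreasing in $\mu$, positive for small $\mu$ and negative for large $\mu$. In all cases define
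\begin{equation}\label{Psi}
\Psi(\eta)=\frac1{F(\eta)}\int_\eta^\beta yF(y)\,dy=-\frac1{F(\eta)}\int_{-1}^\eta yF(y)\,dy.
\end{equation}
Then $\Psi$ is smooth on $I$ and positive in its interior, and
\begin{equation}\label{ode}
\Psi'+\Big(\frac{m}{\eta+n}-\mu\Big)\Psi+\eta=0.
\end{equation}
At a finite endpoint of $I$ we have $\Psi=0$ and $\Psi'=-\eta$. In case (1), $\Psi/\eta\to1/\mu$ as $\eta\to\infty$ by l'H\^opital's rule. So if $d(\eta)$ is the distance from $\eta$ to the nearest finite endpoint of $I$, then
\begin{equation}\label{Psid}
C^{-1}d\leq\Psi\leq Cd.
\end{equation}
It follows that $\rho=\int_0^{Y}dy/\Psi(y)$ defines a diffeomorphism $Y=Y(\rho)$ from $\mathbb{R}$ onto $(-1,\beta)$. For $\sigma<0$ let
$$\hat\omega(\sigma)=|\sigma|\big((Y_\sigma+n)\,\theta+\Psi(Y_\sigma)\,\chi\big),\qquad Y_\sigma=Y(\rho-\mu\log|\sigma|).$$
By \eqref{bc} these are K\"ahler metrics on $\hat X$, where $\hat X=X\setminus D_\infty$ is the blow-up of $\CC^n$ in case (1), and $\hat X=X$ otherwise.

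In cases (1) and (3), comparing the coefficients of $\theta$ by \eqref{ric} and \eqref{ode} gives
$$Ric(\hat\omega(-1))+\mu\,\ddbar Y=\hat\omega(-1).$$
The function $Y$ is smooth on $\hat X$, and its $(1,0)$-gradient is the holomorphic field $\sum z_i\,\partial/\partial z_i$. Thus $\hat\omega(-1)$ is a shrinking gradient K\"ahler-Ricci soliton, and $\hat\omega(\sigma)$ is the flow that it generates. It is not flat, since $R_{2\bar22\bar2}=2/(n-1)$ on $D_0$. It is complete in case (1), since $\int_0^\infty\Psi^{-1/2}d\eta=\infty$. These are the solitons of \cite{FIK} and \cite{Koi,Cao}.

\begin{lemma}\label{qpos}
The function $q=1-\eta\Psi'/\Psi$ has a positive lower bound on every bounded subset of $(-1,\beta)$.
\end{lemma}

\begin{proof}
We have $q(0)=1$, and $q\to+\infty$ at the finite endpoints. So it is enough to show that $q>0$ for $\eta\neq0$. Let $h=|\eta|F$, and note that $h'/h$ is strictly decreasing on each side of $0$. For $\eta>0$ we differentiate $\Psi/\eta=h^{-1}\int_\eta^\beta h$ and obtain
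$$\frac{q\Psi h}{\eta^2}=h(\eta)+\frac{h'(\eta)}{h(\eta)}\int_\eta^\beta h>h(\eta)+\int_\eta^\beta h'\geq0.$$
For $\eta<0$ we differentiate $-\Psi/\eta=h^{-1}\int_{-1}^\eta h$ and obtain
\[
\frac{q\Psi h}{\eta^2}=h(\eta)-\frac{h'(\eta)}{h(\eta)}\int_{-1}^\eta h>h(\eta)-\int_{-1}^\eta h'>0.\qedhere
\]
\end{proof}

We now rescale the flow by
$$x=a_T+\tau(\eta+n),\qquad \varphi(x,t)=\tau\,\psi(\eta,s),\qquad s=-\log\tau.$$
Then $-1\leq\eta\leq\ell/\tau-1$, and \eqref{pde} becomes
\begin{equation}\label{rescaled}
\partial_s\log\psi=\psi\,(\log\psi)''-\eta\,(\log\psi)'+1-(n-1)\frac{\tau^2\psi}{x^2}.
\end{equation}
The estimates of sections 3 and 4 read
\begin{equation}\label{est}
|\psi'|\leq C,\qquad|\psi'-\gamma|\leq C\psi,\qquad|\psi''|\leq C.
\end{equation}
Let $\beta_s=\ell/(4\tau)-1$ in case (1) and $\beta_s=1$ otherwise, so that $\beta_s\to\beta$. Fix $s_0\geq\max(0,-\log T)$ with $\beta_s\geq1$ for $s\geq s_0$, and let
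$$\Omega=\{(\eta,s):\ s\geq s_0,\ -1\leq\eta\leq\beta_s\}.$$

\begin{proposition}\label{conv}
There is $\delta>0$ such that $|\log(\psi/\Psi)|\leq Ce^{-\delta s}(2+\eta)$ on $\Omega$.
\end{proposition}

\begin{proof}
We first check that
\begin{equation}\label{rough}
C^{-1}\min(d,1)\leq\psi\leq Cd\qquad\text{on }\Omega.
\end{equation}
The upper bound follows from $|\psi'|\leq C$. Integrating $\psi'\geq\gamma-C\psi$ gives
$$\psi(\eta,s)\geq\int_{-1}^\eta e^{-C(\eta-y)}\,\gamma(y,s)\,dy.$$
In case (1) we have $\gamma\geq1/2$ on $\Omega$, and the lower bound follows. In cases (2) and (3) we have $\gamma=-\eta$, and it follows for $\eta\leq0$. For $\eta\geq0$ we integrate $\psi'\leq\gamma+C\psi$ from the other endpoint in the same way.

Let $f=\log(\psi/\Psi)$ and $V=\cosh f-1$. These functions are continuous on $\Omega$ and vanish at the finite endpoints of $I$, where $\psi$ and $\Psi$ have simple zeros with the same slope. By \eqref{Psid} and \eqref{rough},
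\begin{equation}\label{V}
V\leq C(2+\eta).
\end{equation}
Dividing \eqref{ode} by $\Psi$ and differentiating gives $(\log\Psi)''=m/(\eta+n)^2-q/\Psi$. Hence \eqref{rescaled} becomes
$$\partial_sf=\psi f''-\eta f'-q\,(e^f-1)-E,\qquad E=\Big(\frac{(n-1)\tau^2}{x^2}-\frac{m}{(\eta+n)^2}\Big)\psi.$$
In cases (1) and (3), $E=0$. In case (2), $E=O(e^{-2s})$ because $x\geq a_T>0$, and $f$ is bounded by \eqref{V}. Put
$$\LL=\partial_s-\psi\,\partial_\eta^2+\eta\,\partial_\eta+q.$$
Since $(e^f-1)\sinh f=(e^f+1)V$, in the interior of $\Omega$ we have
$$\LL V=-qe^fV-\psi(f')^2\cosh f-E\sinh f\leq Ce^{-2s}.$$

By Lemma \ref{qpos} and the bound $\psi\leq C(1+\eta)$, there is $A\geq1$ such that $Aq+\eta^2-2\psi\geq2$ in the interior of $\Omega$. The function $B=e^{-s/A}(A+\eta^2)$ then satisfies
$$\LL B=e^{-s/A}\Big(q(A+\eta^2)+2\eta^2-2\psi-1-\frac{\eta^2}{A}\Big)\geq e^{-s/A}\geq e^{-2s}.$$
In case (1), along $\eta=\beta_s$ we have $2+\eta\geq\ell_Te^s/4$, and so
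$$B\geq\frac15\,e^{-s}(2+\eta)^2\geq\frac{\ell_T}{20}\,(2+\eta).$$
In view of \eqref{V}, in every case we can choose $C_1$ so large that $V\leq C_1B$ on the boundary of $\Omega$ and $\LL(V-C_1B)<0$ in the interior. As $q>0$, the function $V-C_1B$ cannot have a positive maximum on $\Omega\cap\{s\leq s_1\}$ for any $s_1$. Therefore $f^2/2\leq V\leq C_1B$, and we take $\delta=1/(2A)$.
\end{proof}

Next we pass from profiles to metrics. Let $\omega_j(\sigma)$ be the K\"ahler form of $g_j(\sigma)$. A dilation of $\CC^n$ extends to an automorphism of $X$ that preserves each fibre and fixes $D_0$ and $D_\infty$ pointwise.

\begin{lemma}\label{C0}
There are dilations $\Lambda_j$ with the following property. On each compact subset of $\hat X\times(-\infty,0)$ there are $\varepsilon_j\to0$ such that, for large $j$,
$$(1-\varepsilon_j)\big(K_ja_T\,\theta+\hat\omega(\sigma)\big)\leq\Lambda_j^*\omega_j(\sigma)\leq(1+\varepsilon_j)\big(K_ja_T\,\theta+\hat\omega(\sigma)\big).$$
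\end{lemma}

\begin{proof}
Let $J\subset I$ be a compact interval and let $s$ be large. By Taylor's formula and $|\psi''|\leq C$, we have $|\psi-\Psi|=O(d^2)$ on $J$, uniformly in $s$. So $1/\psi-1/\Psi$ is uniformly bounded on $J$, by \eqref{Psid} and \eqref{rough}. Proposition \ref{conv} and dominated convergence give
\begin{equation}\label{L1}
\int_J\Big|\frac1\psi-\frac1\Psi\Big|\,d\eta\to0\qquad\text{as }s\to\infty.
\end{equation}
Proposition \ref{conv} and $|\psi''|\leq C$ also give $\psi'(0,s)\to\Psi'(0)$, by interpolation.

Let $r(s)$ be the value of $\rho$ at which $\eta=0$ at time $s$. As a function of $(\rho,s)$, $\eta$ satisfies $\partial_\rho\eta=\psi$ and $\partial_s\eta=\eta+n-S$. Hence, by \eqref{ric} and \eqref{ode},
$$\frac{dr}{ds}=-\Big(\frac{\psi'}{\psi}+\frac{(n-1)\tau}{x}\Big)\Big|_{\eta=0}\longrightarrow-\frac{\Psi'(0)}{\Psi(0)}-\frac mn=-\mu.$$
Put $s_j=\log K_j$ and $\Lambda_j(z)=e^{r(s_j)/2}z$. The time $\sigma$ of $g_j$ corresponds to $s=s_j-\log|\sigma|$. Let $\eta_j$ be the value of $\eta$ at that time at the point $\Lambda_j(z)$, for $z\in\CC^n\setminus\{0\}$. Then
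\begin{equation}\label{pull}
\Lambda_j^*\omega_j(\sigma)=K_ja_T\,\theta+|\sigma|\big((\eta_j+n)\,\theta+\psi(\eta_j,s)\,\chi\big)
\end{equation}
and
$$\int_0^{\eta_j}\frac{dy}{\psi(y,s)}=\rho+r(s_j)-r(s)=\rho-\mu\log|\sigma|+o(1).$$
Here and below $o(1)$ is uniform on the given compact set. In case (1) the right side is bounded above on that set, while $\int_0^\infty dy/\Psi=\infty$, so $\eta_j$ is uniformly bounded by \eqref{L1}. In the other cases $|\eta_j|\leq1$. Using \eqref{L1} again, we get
$$\eta_j=Y\big(\rho-\mu\log|\sigma|+o(1)\big).$$
The $\rho$-derivatives of $Y$ and $\log\Psi(Y)$ are $\Psi(Y)$ and $\Psi'(Y)$, which are bounded where $Y$ is bounded. Together with Proposition \ref{conv}, this shows that
$$\eta_j=Y_\sigma+o(1),\qquad\psi(\eta_j,s)=(1+o(1))\,\Psi(Y_\sigma).$$
Since $\theta,\chi\geq0$, the lemma follows from \eqref{pull} away from $D_0\cup D_\infty$, and everywhere by continuity.
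\end{proof}

To obtain smooth convergence we use the standard interior estimates, in the form proved by Sherman and Weinkove \cite[Corollary 1.2]{ShW}.

\begin{theorem}\label{reg}
Let $\omega(t)$, $t\in[t_0,t_1]$, solve the K\"ahler-Ricci flow on a ball $U\subset\CC^n$, with $L^{-1}\omega_{\CC^n}\leq\omega(t)\leq L\,\omega_{\CC^n}$. Then on each compact subset of $U\times(t_0,t_1]$, every derivative of $\omega$ is bounded by a constant that depends only on its order, $L$, $U$, $t_0$, $t_1$ and the subset.
\end{theorem}

By the Arzel\`a-Ascoli theorem, it follows that K\"ahler-Ricci flows which converge locally uniformly to a family of K\"ahler metrics converge locally smoothly.

\begin{proof}[Proof of Theorem \ref{main}]
The Type I bound is Theorem \ref{type1}, and the behavior of the volume was found in section 2.

In cases (1) and (3) we have $a_T=0$. By Lemma \ref{C0} and Theorem \ref{reg}, $\Lambda_j^*\omega_j(\sigma)$ converges to the soliton $\hat\omega(\sigma)$ smoothly on compact subsets of $\hat X\times(-\infty,0)$. As $\Lambda_j$ fixes every $p\in D_0$, this proves (1) and (3).

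In case (2) we have $\Psi=(1-\eta^2)/2$ and $Y=\tanh(\rho/2)$, so
$$K_ja_T\,\theta+\hat\omega(\sigma)=\big(K_ja_T+(n-1)|\sigma|\big)\ddbar\rho+2|\sigma|\,\ddbar\log(1+e^\rho).$$
The map $(\zeta,w)\mapsto z=w\,(1,\zeta/\sqrt{K_ja_T})$ extends to an open holomorphic embedding $\iota_j:\CC^{n-1}\times\CC\PP^1\to X$. With $H_j=1+|\zeta|^2/(K_ja_T)$, it pulls the form above back to
$$\big(K_ja_T+(n-1)|\sigma|\big)\ddbar\log H_j+2|\sigma|\,\ddbar\log(1+H_j|w|^2).$$
Near $w=\infty$ the last potential may be replaced by $\log(|w|^{-2}+H_j)$. These forms converge to $\ddbar|\zeta|^2+|\sigma|\,\omega_{FS}$ uniformly on compact subsets of $\CC^{n-1}\times\CC\PP^1\times(-\infty,0)$. By Lemma \ref{C0} and Theorem \ref{reg}, the flows $(\Lambda_j\iota_j)^*\omega_j(\sigma)$ converge locally smoothly to the same limit.

Finally, $U(n)$ acts by isometries and permutes the fibres transitively, so we may assume that $p_j=\Lambda_j\iota_j(0,w_j)$ for some $w_j\in\CC\PP^1$. We precompose $\iota_j$ with a rotation of $\CC\PP^1$ that takes $0$ to $w_j$. This is an isometry of the limit, so the convergence persists, now with base point $(0,0)$. This proves (2).
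\end{proof}

\section{\bf Some generalizations}

The same proof gives the extension stated in \cite{So} to the bundles
$$X_{n,k}=\PP(\OO_{\CC\PP^{n-1}}\oplus\OO_{\CC\PP^{n-1}}(-k)),\qquad k\geq1.$$

\begin{theorem}
Theorem \ref{main} holds for every $U(n)/\mathbb{Z}_k$-invariant K\"ahler metric on $X_{n,k}$, with the total space of $\OO_{\CC\PP^{n-1}}(-k)$ in place of the blow-up of $\CC^n$. If $k\geq n$, only case (2) occurs.
\end{theorem}

\begin{proof}
Use $\rho=k\log|z|^2$ on $(\CC^n\setminus\{0\})/\mathbb{Z}_k$, and let $\nu=n/k$. Then \eqref{ansatz} and \eqref{bc} are unchanged, the factor $1-\varphi/x$ in \eqref{curv} becomes $1/k-\varphi/x$, and $S=\nu-\varphi'-(n-1)\varphi/x$. Accordingly
$$a=a_0-(\nu-1)t,\qquad \kappa=(\nu-1)\ell-2a,\qquad \DD=\partial_t+(\gamma-\nu)\partial_x,$$
and $\kappa<0$ if $k\geq n$. We still have $\ell=\ell_0-2t$, the bounds $a,\ell\geq C^{-1}\tau$ and the identities \eqref{D}. So sections 3 and 4 apply.

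In section 5 we put $x=a_T+\tau(\eta+\nu)$ and replace $\eta+n$ by $\eta+\nu$ throughout, and likewise for $Y_\sigma$ and $\eta_j$. In cases (1) and (3) we have $\nu>1$, and the argument is unchanged. In case (2) we keep $F=1$, and only the sum $K_ja_T\,\theta+\hat\omega(\sigma)$ needs to be positive, which it is for large $j$. The embedding $\iota_j$ is now $z=w^{1/k}(1,\zeta/\sqrt{kK_ja_T})$, so that $H_j=(1+|\zeta|^2/(kK_ja_T))^k$, and the limit is the same.
\end{proof}

\end{document}
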